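\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{An Optimal Sketching Algorithm for Graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many bits must be kept about a graph with Laplacian $L$ so that $x^TLx$ can be estimated within a factor $1\pm\eps$ for any one query $x\in\R^n$. For $n$-vertex graphs with weights in $[1,W]$, accuracy $1/n\le\eps\le1/2$, and constant failure probability, the answer is
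\[
\Theta\big(n/\eps+n\log\log(nW)\big).
\]
Chen, Qin, Woodruff, and Zhang obtained $\tilde O(n/\eps^{1.6})$ bits for polynomially bounded weights, and Jambulapati and Sidford improved this to $\tilde O(n/\eps)$. We remove all logarithmic factors from the leading term, including the $\log n$ bits needed to name a vertex, and show that the additive term is necessary. We also find the optimal dependence on the failure probability, which interpolates between the ``for each'' and ``for all'' models.
\end{abstract}

\section{Introduction}

Let $G$ be a weighted graph on $n$ vertices with Laplacian $L$. A spectral sketch of $G$ is a short string from which one can estimate $x^TLx=\sum_{\{u,v\}}w_{uv}(x_u-x_v)^2$, up to a factor $1\pm\eps$, for a vector $x$ that is revealed later. The sketch has the ``for all'' guarantee if it is correct on every $x$ at once. It has the ``for each'' guarantee if every fixed $x$ is answered correctly with probability $1-\delta$.

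The first model is well understood. The sparsifiers of Batson, Spielman, and Srivastava \cite{BSS} have $O(n/\eps^2)$ edges and take $O(n\eps^{-2}\log n)$ bits when the weights are polynomially bounded. Carlson, Kolla, Srivastava, and Trevisan \cite{CKST} proved a matching lower bound for arbitrary data structures, when $\eps$ is not too small.

The second model allows smaller sketches. Andoni, Krauthgamer, and Woodruff \cite{AKW} showed that cut queries $x\in\{0,1\}^n$ can be answered from $\tilde O(n/\eps)$ bits and require $\Omega(n/\eps)$ bits. Chen, Qin, Woodruff, and Zhang \cite{CQWZ} handled all real queries with $\tilde O(n/\eps^{1.6})$ bits; the two papers were merged in \cite{ACK}. Jambulapati and Sidford \cite{JS} then reached $\tilde O(n/\eps)$ bits for real queries. Later work showed that the sketch can be a reweighted subgraph \cite{CGP}. Such subgraphs can be found in nearly linear time \cite{JSSTZ}, and for unweighted graphs Lau, Wang, and Zhou \cite{LWZ} reduced their size to $O(n\eps^{-1}\log^3n)$ edges for up to $O(n)$ given queries.

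All of these bounds exceed $n/\eps$ by a power of $\log n$. The constructions decompose the graph into expanders or short cycles, and they store lists of edges, at about $\log n$ bits per edge. To our knowledge it has remained open whether either loss is necessary.

\medskip\noindent{\bf Our Contributions.}
We show that neither is. Let the weights lie in $[1,W]$, and put $\lambda=\log(1/\delta)$. Theorem~\ref{thm:basic} gives a sketch of
\[
O\big(n\lambda/\eps+n\log\log(nW)\big)
\]
bits, built in polynomial time. For $1/n\le\eps\le1/2$ this is optimal when $\delta$ is constant, and also whenever $\delta\ge1/(4\eps n)$. In the setting of the main theorem of \cite{CQWZ}, where $\delta=0.01$ and $W=\mathrm{poly}(n)$, the right answer is therefore $\Theta(n/\eps+n\log\log n)$ bits.

For smaller $\delta$ the dependence on $\lambda$ changes. Theorem~\ref{thm:main} shows that the optimal size is $\Theta(n\Psi+n\log\log(nW))$, where
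\begin{equation}\label{eq:psi}
\Psi=\max_{1/\eps\le d\le\min\{n,\eps^{-2}\}}\min\{f(d),g(d)\},\qquad
f(d)=d\log\frac{4n}{d},\qquad g(d)=\frac{\lambda}{\eps^2d}.
\end{equation}
For instance, when $\eps\ge n^{-1/3}$ this reads
\[
\Psi=\Theta\left(\min\left\{\frac{\lambda}{\eps},\ \frac{\sqrt{\lambda\log n}}{\eps},\ \frac{\log n}{\eps^2}\right\}\right),
\]
and the last term is the ``for all'' bound of \cite{BSS,CKST}. As in \cite{CQWZ}, we assume $\eps\ge1/n$. The only other case that the theorem leaves out is when both $\eps<n^{-1/2}$ and $\lambda>10(\eps n)^2$, and there our lower bound is already $\Omega(n^2)$. Our sketches are not subgraphs, and we do not claim nearly linear construction time.

\medskip\noindent{\it The $n/\eps$ term.}
We do not decompose the graph. Instead we write $L=C^TC$ by eliminating the vertices in random order, as in the Laplacian solver of Kyng and Sachdeva \cite{KS}. Every row of $C$ is an average of vectors with two nonzero entries. Sampling from these averages gives a matrix $C_j$ with $O(2^jn)$ nonzeros and relative error $O(2^{-j/2})$ on each query. We expand $\|Cx\|^2$ as a telescoping sum over $j$, in the manner of multilevel Monte Carlo \cite{Giles}.

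The $j$th term is an inner product of relative size $2^{-j/2}$, so it survives being hashed into roughly $2^{-j}\eps^{-2}$ rows by CountSketch \cite{CCF}. The hashed matrices have density about $(2^j\eps)^2$. Locating one of their nonzeros therefore costs about $\log(1/(2^j\eps))$ bits, whatever the value of $n$. The total is dominated by the last level, $2^j\approx1/\eps$, where each entry costs a constant number of bits.

\medskip\noindent{\it The $n\log\log(nW)$ term.}
The hashed matrices still have real entries. Rounding them directly would destroy the cancellations that make $x^TLx$ small. We therefore expand their rows along the edges of a random forest and round the coefficients. The forest is chosen with the barrier method of \cite{BSS}. It keeps sparse vectors nearly sparse, and it makes the rounding noise small compared with $x^TLx$. Writing the forest down would take $n\log n$ bits, but this is unnecessary: the two endpoints of a forest edge keep copies of the same data, and neither needs the name of the other. The only remaining cost is one binary exponent per edge.

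\section{Preliminaries}

\paragraph{Notations and definitions.}
Graphs are simple and undirected, have vertex set $V=[n]$ with $n\ge4$, and have real edge weights in $[1,W]$. They need not be connected, and $W=1$ is the unweighted case. Logarithms are to base $2$. We assume $0<\eps\le1/2$ and $0<\delta\le1/3$. The number of nonzero entries of a vector or matrix is denoted by $\nnz$.

Write $\En(x)=x^TLx$, let $L^+$ be the pseudoinverse of $L$, and let $L^{+/2}$ be its square root. The range $\Ran$ of $L$ consists of the vectors that sum to zero on every component. For $\ell\in\Ran$ put
\[
\|\ell\|_*^2=\ell^TL^+\ell=\sup_x\big(2\ell^Tx-x^TLx\big).
\]
Let $\one_u$ be the indicator vector of $u$, and let $b_{uv}=\one_u-\one_v$. For $u,v$ in the same component, $R_{uv}=\|b_{uv}\|_*^2$ is their effective resistance.

\begin{definition}[following \cite{CQWZ}]
A \emph{$(1+\eps,\delta)$-spectral-sketch} is a random bit string computed from $G$, together with an estimation procedure that sees only the string, the query $x$, and $n,W,\eps,\delta$. For every $G$ and every $x\in\R^n$, the estimate must lie in $[(1-\eps)\En(x),(1+\eps)\En(x)]$ with probability at least $1-\delta$. The \emph{size} is the maximum length of the string.
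\end{definition}

Our upper bounds use no shared randomness, and our lower bounds hold even if it is free. We will use two standard devices. First, if $r$ independent estimates each fail with probability at most $p\le1/3$, then their median fails with probability at most $(4p(1-p))^{r/2}$. Second, it suffices to bound the \emph{expected} length by some $s$. Indeed, we can restart the construction until the length is at most $2s$, which at most doubles the failure probability.

\paragraph{Vertex elimination.}
For $U\subseteq V$, the Schur complement $L_U$ is defined by
\[
x^TL_Ux=\min\{z^TLz:\ z_u=x_u\text{ for all }u\in U\}.
\]
It is the Laplacian of a weighted graph on $U$, padded with zeros, whose edges lie within components of $G$. We have $L_V=L$, $L_\emptyset=0$, and $L_U\preceq L$. When $U$ is understood, $d_u$ is the weighted degree of $u$ in this graph. Let $p_u$ be the distribution that picks a neighbor of $u$ in proportion to the edge weight; if $d_u=0$, it picks $u$ itself. One step of Gaussian elimination gives
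\begin{equation}\label{eq:elim}
L_{U\setminus\{u\}}=L_U-c_uc_u^T,\qquad c_u=\sqrt{d_u}\ \E_{v\sim p_u}b_{uv}.
\end{equation}
Let $\mu_U$ be the distribution of $(u,v)$ when $u$ is uniform in $U$ and $v\sim p_u$. We read $0/0$ as $0$.

\begin{lemma}\label{lem:elim}
Let $|U|=m\ge1$.
\begin{enumerate}
\item[(a)] $\E_{\mu_U}[d_ub_{uv}b_{uv}^T]\preceq\frac2mL$ and $\E_{\mu_U}[d_uR_{uv}]\le2$.
\item[(b)] If $\ell\in\Ran$ is supported on $U$, then $\ell(u)=0$ whenever $d_u=0$, and $\sum_{u\in U}\ell(u)^2/d_u\le2\|\ell\|_*^2$.
\item[(c)] For each $u\in U$, either $d_u=0$ or $1/n\le d_u\le nW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each edge is counted from both ends, so the first expectation is $\frac2mL_U$. The second is $\frac2m\tr(L^+L_U)$, and this trace is at most $\operatorname{rank}L_U\le m$ because $L_U\preceq L$.

(b) Optimizing first over the coordinates outside $U$ gives
\[
\|\ell\|_*^2=\sup_x\big(2\ell^Tx-x^TL_Ux\big)\ge\sup_x\sum_{u\in U}\big(2\ell(u)x_u-2d_ux_u^2\big).
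\]
Both claims follow by maximizing each summand.

(c) The number $d_u$ is the least value of $\En(z)$ with $z_u=1$ and $z=0$ on $U\setminus\{u\}$. Taking $z=\one_u$ gives $d_u\le nW$. If no path in $G$ joins $u$ to $U\setminus\{u\}$, then $d_u=0$. Otherwise Cauchy--Schwarz along such a path gives $d_u\ge1/n$.
\end{proof}

The next lemma is the upper barrier step of \cite{BSS}. For a symmetric matrix $X\prec\theta I$, let $\Phi^\theta(X)=\tr(\theta I-X)^{-1}$.

\begin{lemma}[\cite{BSS}]\label{lem:barrier}
Let $X\prec\theta I$ and $\tau>0$. There is a matrix $M\succeq0$ with $\tr M\le1/\tau+\Phi^\theta(X)$ such that, whenever $z^TMz\le1$, we have $X+zz^T\prec(\theta+\tau)I$ and $\Phi^{\theta+\tau}(X+zz^T)\le\Phi^\theta(X)$.
\end{lemma}

\begin{proof}
Let $K=((\theta+\tau)I-X)^{-1}$, let $\phi=\Phi^\theta(X)-\Phi^{\theta+\tau}(X)$, and take $M=K^2/\phi+K$. The trace bound holds since $\phi\ge\tau\tr K^2$ and $\tr K\le\Phi^\theta(X)$. If $z^TMz\le1$, then $z^TKz<1$, which gives the first conclusion. By the Sherman--Morrison formula, adding $zz^T$ increases $\Phi^{\theta+\tau}$ by $z^TK^2z/(1-z^TKz)\le\phi$.
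\end{proof}

\begin{lemma}\label{lem:code}
There is a prefix-free code for $\mathbb Z^N$ with the following property. If a random vector $z$ has $\E\nnz(z)\le\kappa$ and $\E\|z\|_1\le h$, then its expected code length is $O\big(1+\kappa\log(2+(N+h)/\kappa)\big)$.
\end{lemma}

\begin{proof}
Elias's code \cite{Elias} writes a positive integer $a$ in at most $2\log a+1$ bits. With $s=\nnz(z)$, write $s+1$, and then the sign and magnitude of each nonzero entry and its distance from the previous one. The distances sum to at most $N$, so by concavity the length is $O(1+s\log(2+(N+\|z\|_1)/s))$. The function $(s,y)\mapsto s\log(2+y/s)$ is jointly concave and is nondecreasing in each variable, so Jensen's inequality finishes the proof.
\end{proof}

\section{A Basic Sketching Algorithm}

This section proves the bound $O(n\lambda/\eps+n\log\log(nW))$. We first construct the forest, then use it to sketch a pair of sparse matrices, and finally reduce general graphs to such pairs.

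\subsection{A Random Forest}

Algorithm~\ref{alg:forest} eliminates the vertices one at a time and attaches each to one of its current neighbors.

\begin{algorithm}[ht]
\KwIn{A graph $G$}
\KwOut{Vectors $a_m=\alpha_mb_{u_mv_m}$ for $m=1,\dots,n$}
$U\gets V$, $X\gets0$\;
\For{$m=n,n-1,\dots,1$}{
Let $M$ be given by Lemma~\ref{lem:barrier} for $X$, $\theta=2-m/n$, and $\tau=1/n$\;
For each pair in the support of $\mu_U$, let $z_{uv}=\sqrt{md_u/(16n)}\,L^{+/2}b_{uv}$\;
Draw $(u_m,v_m)$ from $\mu_U$, conditioned on $z_{uv}^TMz_{uv}\le1$ and $d_uR_{uv}\le8$\;
Let $\alpha_m$ be the largest power of $2$ with $\alpha_m^2\le md_{u_m}/(32n)$, or $0$ if $d_{u_m}=0$\;
$X\gets X+z_{u_mv_m}z_{u_mv_m}^T$, \ $U\gets U\setminus\{u_m\}$\;
}
\caption{{\bf Forest}($G$)}\label{alg:forest}
\end{algorithm}

\begin{lemma}\label{lem:forest}
Algorithm~\ref{alg:forest} is well defined, and every outcome satisfies $\sum_ma_ma_m^T\preceq L$. Every outcome also determines an expansion $\ell=\sum_m\beta_m(\ell)a_m$ of each $\ell\in\Ran$. For each fixed $\ell\in\Ran$ and each $m$,
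\[
\Pr[\beta_m(\ell)\ne0]\le\frac{2\nnz(\ell)}m,\qquad
\E\,\beta_m(\ell)^2\le\frac{512}n\Big(\frac nm\Big)^{42}\|\ell\|_*^2 .
\]
\end{lemma}

\begin{proof}
Initially $\Phi^1(0)=n$. By Lemma~\ref{lem:barrier}, each step preserves $X\prec\theta I$ and $\Phi^\theta(X)\le n$, so $\tr M\le2n$. Lemma~\ref{lem:elim}(a) gives $\E_{\mu_U}z_{uv}z_{uv}^T\preceq I/(8n)$, and hence $\E_{\mu_U}z_{uv}^TMz_{uv}\le1/4$. It also gives $\E_{\mu_U}d_uR_{uv}\le2$. By Markov's inequality, the event in Line~5 has probability at least $1/2$. Thus the step is well defined, and \emph{the conditioning at most doubles the expectation of any nonnegative quantity}. At the end $X\prec2I$. Since all $b_{u_mv_m}$ lie in $\Ran$, the choice of $\alpha_m$ gives $\sum_ma_ma_m^T\preceq L$.

To expand $\ell$, move the mass of each eliminated vertex to its chosen neighbor:
\[
\ell_n=\ell,\qquad\ell_{m-1}=\ell_m-\ell_m(u_m)b_{u_mv_m},\qquad\beta_m(\ell)=\ell_m(u_m)/\alpha_m .
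\]
By induction, $\ell_m$ lies in $\Ran$ and is supported on the $m$ vertices present at step $m$. (If $d_{u_m}=0$, then $\ell_m(u_m)=0$ by Lemma~\ref{lem:elim}(b).) So $\ell_0=0$, which proves the expansion. The size of the support never increases. Given the earlier steps, $u_m$ therefore lies in the support of $\ell_m$ with probability at most $2\nnz(\ell)/m$.

For the second moment, condition on the earlier steps and write $(u,v)=(u_m,v_m)$ and $\varphi=L^+\ell_m$. Note that $\En(\varphi)=\|\ell_m\|_*^2$. Parts (b) and (a) of Lemma~\ref{lem:elim}, with the factor $2$ for conditioning, give
\begin{equation}\label{eq:step}
\E\,\frac{\ell_m(u)^2}{d_u}\le\frac4m\|\ell_m\|_*^2,\qquad
\E\,d_u(\varphi_u-\varphi_v)^2\le\frac4m\|\ell_m\|_*^2 .
\end{equation}
Since $d_uR_{uv}\le8$,
\begin{align*}
\|\ell_{m-1}\|_*^2&=\|\ell_m\|_*^2-2\ell_m(u)(\varphi_u-\varphi_v)+\ell_m(u)^2R_{uv}\\
&\le\|\ell_m\|_*^2+9\,\ell_m(u)^2/d_u+d_u(\varphi_u-\varphi_v)^2 .
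\end{align*}
So step $m$ multiplies the expected squared norm by at most $1+40/m$. For $m\ge2$ this is at most $(m/(m-1))^{40}$, and hence $\E\|\ell_m\|_*^2\le(n/m)^{40}\|\ell\|_*^2$. Finally, $\alpha_m^2\ge md_u/(128n)$ and the first bound in \eqref{eq:step} give
\[
\E\,\beta_m(\ell)^2\le\frac{128n}m\cdot\frac4m\cdot\Big(\frac nm\Big)^{40}\|\ell\|_*^2 .\qedhere
\]
\end{proof}

\subsection{Sparse Matrices}

\begin{definition}
A random $n\times n$ matrix $A$ is \emph{admissible} if its rows lie in $\Ran$ and $\E\|Ax\|_2^2\le\En(x)$ for every $x$.
\end{definition}

Algorithm~\ref{alg:pair} sketches the form $\ip{Ax}{Bx}$ for admissible $A$ and $B$. The two matrices may depend on each other, but the pair must be independent of the forest. To \emph{round} a real number means to replace it by its floor or its ceiling, at random, so that its expectation is unchanged. Rounding adds variance at most $1/4$, leaves zero fixed, and preserves the expected absolute value.

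\begin{algorithm}[ht]
\KwIn{Admissible matrices $A,B$; a positive integer $N$; the output of {\bf Forest}($G$)}
\KwOut{Two integer matrices $Z,Z'\in\mathbb Z^{N\times n}$}
Draw $S\in\R^{N\times n}$ with independent columns, each having one random sign in a uniformly random row and zeros elsewhere\;
$Y\gets SA$, \ $Y'\gets SB$; let $Y_i,Y_i'\in\Ran$ denote their rows\;
For all $i$ and $m$, independently round $\sqrt N\beta_m(Y_i)$ to $Z_{im}$, and $\sqrt N\beta_m(Y'_i)$ to $Z'_{im}$\;
\caption{{\bf Spectral-Pair}($A,B,N$)}\label{alg:pair}
\end{algorithm}

For a query $x$, let $\gamma=(a_m^Tx)_{m=1}^n$. The estimator is
\begin{equation}\label{eq:est}
I_{A,B}(x)=\frac1N\ip{Z\gamma}{Z'\gamma}.
\end{equation}

\begin{lemma}\label{lem:error}
For every outcome of the forest and every $x$,
\[
\E\big|I_{A,B}(x)-\ip{Ax}{Bx}\big|\le3\En(x)/\sqrt N .
\]
\end{lemma}

\begin{proof}
The matrix $S$ is a CountSketch \cite{CCF}. For fixed vectors $y,y'$ we have $\E\|Sy\|_2^2=\|y\|_2^2$ and
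\[
\E\big(\ip{Sy}{Sy'}-\ip y{y'}\big)^2=\frac1N\sum_{i\ne j}\big(y_i^2{y'_j}^2+y_iy'_iy_jy'_j\big)\le\frac2N\|y\|_2^2\|y'\|_2^2 .
\]
Conditioning on $A,B$ and then using Cauchy--Schwarz,
\[
\E\big|\ip{Yx}{Y'x}-\ip{Ax}{Bx}\big|\le\sqrt{2/N}\ \E\big[\|Ax\|_2\|Bx\|_2\big]\le\sqrt{2/N}\,\En(x).
\]
Now write $Z\gamma/\sqrt N=Yx+\xi$ and $Z'\gamma/\sqrt N=Y'x+\xi'$. Given $Y$ and $Y'$, the $2N$ coordinates of $\xi$ and $\xi'$ are independent and have mean zero. Each has variance at most $\|\gamma\|_2^2/(4N)$, which is at most $\En(x)/(4N)$ by Lemma~\ref{lem:forest}. The rounding error is $\ip\xi{Y'x}+\ip{Yx}{\xi'}+\ip\xi{\xi'}$. These three terms are uncorrelated, so its second moment is at most
\[
\frac{\En(x)}{4N}\big(\E\|Yx\|_2^2+\E\|Y'x\|_2^2\big)+N\Big(\frac{\En(x)}{4N}\Big)^2\le\frac{9\En(x)^2}{16N}.
\]
The lemma follows since $\sqrt2+3/4<3$.
\end{proof}

\begin{lemma}\label{lem:size}
Encode each column of $Z$ and $Z'$ by Lemma~\ref{lem:code}. Averaged also over the forest, the total length is $O(Nn)$. If $A$ and $B$ always have at most $k$ nonzeros, where $k\le Nn$, then it is $O\big(n+k\log^2(2Nn/k)\big)$.
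\end{lemma}

\begin{proof}
By symmetry, consider $Z$. We have $\nnz(Y)\le\min\{\nnz(A),Nn\}$. So it is enough to prove the second bound assuming only $\nnz(Y)\le k$; the first is then the case $k=Nn$. Let $T=Nn/k\ge1$.

Applying admissibility to the columns of $L^{+/2}$ gives
\[
\E\sum_i\|Y_i\|_*^2=\E\|SAL^{+/2}\|_F^2=\E\|AL^{+/2}\|_F^2\le\tr(L^{+/2}LL^{+/2})\le n .
\]
Let $z_m$ be column $m$ of $Z$. Since $Y$ is independent of the forest, Lemma~\ref{lem:forest} gives $\E\nnz(z_m)\le\min\{N,2k/m\}$ and
\[
\E\|z_m\|_1=\sqrt N\sum_i\E|\beta_m(Y_i)|\le N\Big(\sum_i\E\,\beta_m(Y_i)^2\Big)^{1/2}\le23N(n/m)^{21}.
\]
For $m\le n/T$, apply Lemma~\ref{lem:code} with $\kappa=N$. These columns cost
\[
\sum_{m\le n/T}O\big(N\log(2n/m)\big)=O\big((Nn/T)\log(2T)\big)=O(k\log(2T)).
\]
For $m>n/T$, apply it with $\kappa=2k/m$. Here $(N+h)/\kappa\le12T(n/m)^{20}\le12T^{21}$, so column $m$ costs $O(1+(k/m)\log(2T))$. Summing, and using $\sum_{n/T<m\le n}1/m\le1+\ln T$, gives $O(n+k\log^2(2T))$.
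\end{proof}

The estimator \eqref{eq:est} appears to require the forest. The next lemma shows that it does not.

\begin{lemma}\label{lem:store}
Suppose Algorithm~\ref{alg:pair} is run any prescribed number of times with the same forest, and the columns of all the outputs have total code length $s$. Then all the estimators \eqref{eq:est} can be evaluated from a string of $2s+O(n\log\log(nW))$ bits.
\end{lemma}

\begin{proof}
For each $m$ with $a_m\ne0$, form a \emph{record} containing the integer $\log\alpha_m$ and column $m$ of every output matrix, in a fixed order. By Lemma~\ref{lem:elim}(c), $1/(128n^2)\le\alpha_m^2\le nW$, so the exponent takes $O(\log\log(nW))$ bits. Each vertex has a list. Put the record in the list of $u_m$ with sign $+$, and in the list of $v_m$ with sign $-$. The string consists of the $n$ lists in vertex order, with $O(n)$ bits of delimiters. It does not contain the indices $m$ or the pairing of the copies.

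For any output matrix $Z$ with columns $z_m$,
\[
Z\gamma=\sum_m\alpha_mz_m(x_{u_m}-x_{v_m})=\sum_{u\in V}x_u\sum_{\text{records in the list of }u}(\text{sign})\cdot\alpha\,z,
\]
where $\alpha$ and $z$ are read from the record. The right side can be computed from the string and $x$.
\end{proof}

\subsection{General Graphs}

We now approximate a square root of $L$ by sparse matrices.

\begin{lemma}\label{lem:factor}
There are jointly distributed random $n\times n$ matrices $C,C_0,C_1,\dots$ with rows in $\Ran$ such that $C^TC=L$ and, for all $j\ge0$ and all $x$,
\[
\nnz(C_j)\le4\cdot2^jn,\qquad\E\|(C_j-C)x\|_2^2\le4\cdot2^{-j}\En(x).
\]
\end{lemma}

\begin{proof}
Eliminate the vertices in uniformly random order. Let $U$ be the current set when $m$ vertices remain, and let $u$ be the next vertex eliminated. Row $m$ of $C$ is $c_u$. Summing \eqref{eq:elim} over all steps gives $C^TC=L$.

Row $m$ of $C_j$ is the average of $k_m=\lceil2^j\sqrt{n/m}\,\rceil$ vectors $\sqrt{d_u}\,b_{uv}$, with the vertices $v\sim p_u$ drawn independently. It has at most $k_m+1$ nonzeros. Since $\sum_{m\le n}m^{-1/2}\le2\sqrt n$, the total is at most $2\cdot2^jn+2n$.

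Given the order, this row has mean $c_u$. Given only $U$, the vertex $u$ is uniform in $U$. By Lemma~\ref{lem:elim}(a), row $m$ therefore contributes at most
\[
\frac1{k_m}\,\E_{\mu_U}\big[d_u(x_u-x_v)^2\big]\le\frac{2\En(x)}{mk_m}\le\frac{2\cdot2^{-j}\En(x)}{\sqrt{nm}}
\]
to $\E\|(C_j-C)x\|_2^2$. Sum over $m$.
\end{proof}

Algorithm~\ref{alg:basic} gives the complete construction.

\begin{algorithm}[ht]
\KwIn{A graph $G$; parameters $\eps,\delta$}
\KwOut{A $(1+\eps,\delta)$-spectral-sketch of $G$}
Run {\bf Forest}($G$), and set $J\gets\lceil\log(1/\eps)\rceil$\;
\For{each of $\Theta(\log(1/\delta))$ independent repetitions}{
Draw $C,C_0,\dots,C_{J-1}$ as in Lemma~\ref{lem:factor}, independently of the forest\;
$D_{-1}\gets0$, \ $D_j\gets C_j$ for $0\le j<J$, \ $D_J\gets C$\;
\For{$j=0,\dots,J$}{
$A_j\gets2^{j/2}(D_j-D_{j-1})/5$, \ $B_j\gets(D_j+D_{j-1})/7$, \ $N_j\gets2^{24+j+3(J-j)}$\;
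Run {\bf Spectral-Pair}($A_j,B_j,N_j$)\;
}
}
Store all the outputs as in Lemma~\ref{lem:store}, restarting if the string is too long\;
\caption{{\bf Spectral-Basic}($G,\eps,\delta$)}\label{alg:basic}
\end{algorithm}

Each repetition gives an estimate
\[
I_G(x)=35\sum_{j=0}^J2^{-j/2}I_{A_j,B_j}(x),
\]
and the answer to the query is the median of these estimates.

\begin{theorem}\label{thm:basic}
Algorithm~\ref{alg:basic} gives a $(1+\eps,\delta)$-spectral-sketch of size
\[
O\big(n\eps^{-1}\log(1/\delta)+n\log\log(nW)\big).
\]
Its expected running time, counting real arithmetic operations, is polynomial in $n$, $1/\eps$, and $\log(1/\delta)$.
\end{theorem}

\begin{proof}
For a random vector $y$, write $|y|=(\E\|y\|_2^2)^{1/2}$. We have $|Cx|=\sqrt{\En(x)}$, and $|(D_j-C)x|\le2\cdot2^{-j/2}\sqrt{\En(x)}$ for $-1\le j\le J$. For $0\le j\le J$, the triangle inequality gives
\[
|(D_j-D_{j-1})x|\le5\cdot2^{-j/2}\sqrt{\En(x)},\qquad|(D_j+D_{j-1})x|\le7\sqrt{\En(x)} .
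\]
So $A_j$ and $B_j$ are admissible. Moreover, for every outcome,
\[
\En(x)=\|Cx\|_2^2=\sum_{j=0}^J\big(\|D_jx\|_2^2-\|D_{j-1}x\|_2^2\big)=35\sum_{j=0}^J2^{-j/2}\ip{A_jx}{B_jx}.
\]
Fix any outcome of the forest. Since $2^jN_j=2^{24+2J+(J-j)}$, Lemma~\ref{lem:error} gives
\[
\E|I_G(x)-\En(x)|\le105\,\En(x)\,2^{-12-J}\sum_{j=0}^J2^{-(J-j)/2}\le\frac\eps{10}\En(x).
\]
By Markov's inequality, a repetition fails with probability at most $1/10$. The repetitions are independent given the forest, so their median fails with probability at most $\delta/2$.

Next we bound the length. For $j<J$, the matrices $A_j,B_j$ have at most $k=6\cdot2^jn$ nonzeros, and $1\le N_jn/k=O(8^{J-j})$. By Lemma~\ref{lem:size}, level $j$ costs $O(n+2^jn(J-j+1)^2)$ bits in expectation. Level $J$ costs $O(N_Jn)=O(2^Jn)$ bits. One repetition thus costs
\[
O\Big(nJ+2^Jn\sum_{i\ge0}2^{-i}(i+1)^2\Big)=O(n/\eps).
\]
Lemma~\ref{lem:store} gives the stated size in expectation, and restarting makes it a worst-case bound with failure probability at most $\delta$. The running time is polynomial because all matrices have dimensions at most $\max\{n,O(\eps^{-3})\}$.
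\end{proof}

\section{An Improved Sketching Algorithm for Small Failure Probability}

When $\lambda=\log(1/\delta)$ is large, repeating the coarse levels $\lambda$ times is wasteful. It is cheaper to store one ``for all'' approximation and to repeat only the sketch of its error. Recall $f$ and $g$ from \eqref{eq:psi}. On $[1,n]$, the function $f$ is increasing and $g$ is decreasing.

\subsection{Storing a Sparsifier}

We use two published results. The second is an existence theorem, so we claim no running time in this section.

\begin{lemma}[\cite{BSS}]\label{lem:bss}
Every graph has a reweighted subgraph with $O(n)$ edges whose Laplacian $L'$ satisfies $L\preceq L'\preceq2L$.
\end{lemma}

\begin{lemma}[Kyng, Luh, and Song \cite{KLS}]\label{lem:kls}
Let $\xi_e$ be finitely many independent real random variables with finite supports, let $y_e$ be vectors, and let $\sigma^2=\|\sum_e\mathbf{Var}[\xi_e](y_ey_e^T)^2\|$. Some outcome satisfies $\|\sum_e(\xi_e-\E\xi_e)y_ey_e^T\|\le4\sigma$.
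\end{lemma}

\begin{lemma}\label{lem:forall}
For every real $d\in[1,n]$, there is a reweighted subgraph $H$ of $G$ that can be stored in $O(nf(d)+n\log\log(nW))$ bits and satisfies $(1-d^{-1/2})L\preceq L_H\preceq(1+d^{-1/2})L$.
\end{lemma}

\begin{proof}
Start with the subgraph from Lemma~\ref{lem:bss}, whose weights are at most $2nW$. Each edge $e$ of $G$ has $R_e\le1$, and so $b_eb_e^T\preceq L$. Hence deleting the edges of weight below $n^{-2}$ removes at most $L/2$. Round the other weights down to powers of $2$. The resulting Laplacian $L_0$ satisfies $L/4\preceq L_0\preceq2L$. We store it in $O(n\log n+n\log\log(nW))$ bits, which is within budget since $f(d)\ge f(1)>\log n$.

For each pair $e$ within a component, the decoder can now compute $t_e=1/(32d\,b_e^TL_0^+b_e)$. These numbers satisfy
\[
\frac1{128d}\le t_eR_e\le\frac1{16d}.
\]
For each edge $e$, let $\xi_e$ be an unbiased random rounding of $w_e$ to an adjacent multiple of $t_e$. Then $\mathbf{Var}[\xi_e]\le w_et_e$. With $y_e=L^{+/2}b_e$,
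\[
\sum_e\mathbf{Var}[\xi_e](y_ey_e^T)^2\preceq\sum_et_eR_e\,w_ey_ey_e^T\preceq\frac I{16d}.
\]
Lemma~\ref{lem:kls} supplies weights $k_et_e$, with nonnegative integers $k_e$, whose graph $H$ has the required accuracy. Also
\[
\sum_ek_e\le128d\sum_ek_et_eR_e=128d\,\tr(L^+L_H)\le256dn .
\]
There are fewer than $n^2$ pairs, so Lemma~\ref{lem:code} stores the vector $(k_e)$ in $O(nf(d))$ bits.
\end{proof}

\subsection{General Graphs}

\begin{lemma}\label{lem:residual}
For every real $d$ with $1\le d\le\min\{n,\eps^{-2}\}$, there is a $(1+\eps,\delta)$-spectral-sketch of size $O(nf(d)+ng(d)+n\log\log(nW))$.
\end{lemma}

\begin{proof}
Store the graph $H$ from Lemma~\ref{lem:forall}, and put
\[
A=L^{1/2},\qquad B=\sqrt d\,L^{+/2}(L-L_H).
\]
Both matrices are admissible, since $\|L^{+/2}(L-L_H)L^{+/2}\|\le d^{-1/2}$ and $L_H$ vanishes on $\ker L$. We have $\En(x)=x^TL_Hx+d^{-1/2}\ip{Ax}{Bx}$. Run Algorithm~\ref{alg:pair} with $N=\lceil900/(\eps^2d)\rceil$, and use the estimate $x^TL_Hx+d^{-1/2}I_{A,B}(x)$. By Lemma~\ref{lem:error}, its expected absolute error is at most $\eps\En(x)/10$ for every forest.

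Take the median of $O(\lambda)$ repetitions with a common forest. By Lemmas~\ref{lem:size} and~\ref{lem:store}, they take $O(\lambda Nn+n\log\log(nW))$ bits in expectation, and $\lambda N=O(g(d))$. Restart if the string is too long.
\end{proof}

Together with the lower bounds in the Appendix, this determines the optimal size.

\begin{theorem}\label{thm:main}
Let $1/n\le\eps\le1/2$, $0<\delta\le1/3$, and $W\ge1$. Assume that $\eps\ge n^{-1/2}$ or $\log(1/\delta)\le10(\eps n)^2$. The smallest size of a $(1+\eps,\delta)$-spectral-sketch for $n$-vertex graphs with weights in $[1,W]$ is
\[
\Theta\big(n\Psi+n\log\log(nW)\big),
\]
with $\Psi$ as in \eqref{eq:psi} and absolute implied constants. In particular, for $\delta=0.01$ and all $1/n\le\eps\le1/2$, it is $\Theta(n/\eps+n\log\log(nW))$.
\end{theorem}

\begin{proof}
The lower bound is given by Theorems~\ref{thm:lb-psi} and~\ref{thm:lb-log}. For the upper bound, let $d_1=\min\{n,\eps^{-2}\}$. There are three cases.
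\begin{enumerate}
\item If $g(1/\eps)\le f(1/\eps)$, then $\Psi=\lambda/\eps$, and Theorem~\ref{thm:basic} applies.
\item If $f(d)=g(d)$ for some $d\in[1/\eps,d_1]$, then $\Psi=f(d)$, and Lemma~\ref{lem:residual} applies.
\item Otherwise $f<g$ on the whole interval, and $\Psi=f(d_1)$. If $d_1=\eps^{-2}$, use Lemma~\ref{lem:forall} alone. If not, then $d_1=n$ and $\eps<n^{-1/2}$. The assumption gives $g(n)\le10n=5f(n)$, and we use Lemma~\ref{lem:residual} with $d=n$.
\end{enumerate}
For $\delta=0.01$ the assumption always holds, and $2/\eps\le\Psi\le\lambda/\eps$.
\end{proof}

\appendix
\section{Appendix}

Both lower bounds hide independent symbols in a graph and recover each one from the sketch, as in the $\Omega(n/\eps)$ bound of \cite{AKW}. Suppose there are $t$ independent symbols, uniform over an alphabet of size $Q\ge2$, and each can be recovered with probability at least $2/3$. Let $H_2$ be the binary entropy function. By independence and Fano's inequality, the entropy of the sketch, given any shared randomness, is at least
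\begin{equation}\label{eq:fano}
t\big(\log Q-H_2(1/3)-\tfrac13\log(Q-1)\big)=\Omega(t\log Q).
\end{equation}

\subsection{Lower Bound in Terms of Accuracy and Failure Probability}

\begin{theorem}\label{thm:lb-psi}
For $1/n\le\eps\le1/2$ and $0<\delta\le1/3$, every $(1+\eps,\delta)$-spectral-sketch has size $\Omega(n\Psi)$, even for unweighted graphs.
\end{theorem}

\begin{proof}
We have $4\delta(1-\delta)\le\delta^{1/10}$ for $\delta\le1/3$. So the median of $101$ copies of the sketch fails with probability at most $\delta^5$, and we may assume this failure probability. Put $c=2^{-16}$.

\medskip\noindent{\it The case $\eps>c$.}
Here $\Psi=O(\min\{\log n,\lambda\})$. Let $q=\lfloor\min\{n/2,1/\delta\}\rfloor\ge2$. Form $\lfloor n/(2q)\rfloor$ disjoint blocks, each with $q$ right vertices and $\lceil q/6\rceil$ left vertices. Each left vertex $u$ chooses one uniformly random right neighbor in its block. With probability at least $5/6$, no other left vertex makes the same choice. In that case the neighbor is the only right vertex $v$ of the block with $\En(\one_u+\one_v)=0$. All $q$ of these queries succeed with probability at least $1-\delta^4>5/6$. By \eqref{eq:fano}, the size is $\Omega(n\log q)=\Omega(n\Psi)$.

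\medskip\noindent{\it The case $\eps\le c$: parameters.}
Let $d$ attain the maximum in \eqref{eq:psi}, and put $s_0=(\eps d)^2$, so that $1\le s_0\le d$. We may assume $s_0\le\lambda$. Otherwise, replace $d$ by $d'=\sqrt\lambda/\eps\in[1/\eps,d]$, for which $f(d')\ge d'=g(d')\ge g(d)$. Define
\[
s=\lceil cs_0\rceil,\qquad\Delta=s\lceil cd/s\rceil,\qquad q=\big\lfloor\min\{2n/d,\,2^{\lambda/s_0}\}\big\rfloor\ge2 .
\]
Using $cd\ge1$, $s\le2s_0$, and $\Psi=d\min\{\log(4n/d),\lambda/s_0\}$, we get
\[
cd\le\Delta\le3cd,\qquad2q\Delta\le n,\qquad q^s\le\delta^{-2},\qquad30\eps\Delta<\frac{\sqrt s}2,\qquad d\log q\ge\frac\Psi4 .
\]
The fourth inequality follows from $\eps\Delta\le3\sqrt c\sqrt{cs_0}\le3\sqrt s/256$. By the Gilbert--Varshamov bound, there is a code $\mathcal C\subseteq\mathbb Z_q^s$ in which distinct words agree in at most $3s/4$ positions, and
\[
\log|\mathcal C|\ge s\big(\log q-H_2(1/4)-\tfrac14\log(q-1)\big)\ge\tfrac16s\log q .
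\]

\medskip\noindent{\it The graph.}
Form $\lfloor n/(2q\Delta)\rfloor$ disjoint bipartite blocks, each with $q\Delta$ vertices on either side. There are at least $n/4$ left vertices in total. Index the right side of a block by $[\Delta]\times\mathbb Z_q$, and split $[\Delta]$ into groups of size $s$. Give each left vertex $u$ a fixed shift $t_u\in\mathbb Z_q$, using each shift $\Delta$ times in the block.

For each group, $u$ draws an independent uniform word $z\in\mathcal C$, indexed by that group. It is joined to the set $S_z=\{(i,z_i+t_u):i\text{ in the group}\}$. Every left vertex has degree $\Delta$. Because the shifts are balanced, every right vertex has expected degree $\Delta$. Conditioned on the choices of one left vertex, this expectation is at most $\Delta+1\le2\Delta$.

\medskip\noindent{\it Recovery.}
Fix $u$ and a group, and let $z^*$ be the word that was drawn. For every $z\in\mathcal C$, query $x_z^\pm=\one_u\pm s^{-1/2}\sum_{v\in S_z}\one_v$. Then
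\[
\En(x_z^\pm)=\omega_z\mp\frac{2|S_z\cap S_{z^*}|}{\sqrt s},\qquad\omega_z=\Delta+\frac1s\sum_{v\in S_z}\deg(v).
\]
All of these queries succeed with probability at least $1-2\delta^3>5/6$. By Markov's inequality, $\omega_{z^*}\le13\Delta$ with probability at least $5/6$. Suppose both events hold.

Discard every $z$ whose two estimates sum to more than $28\Delta$. The word $z^*$ survives, and every survivor has $\omega_z\le15\Delta$. For a survivor, the estimate for $x_z^-$ minus the estimate for $x_z^+$ differs from $4|S_z\cap S_{z^*}|/\sqrt s$ by at most $2\eps\omega_z\le30\eps\Delta<\sqrt s/2$. The quantity $4|S_z\cap S_{z^*}|/\sqrt s$ equals $4\sqrt s$ for $z=z^*$ and is at most $3\sqrt s$ otherwise. So $z^*$ is the survivor with the largest difference.

Thus each of at least $n\Delta/(4s)$ independent words is recovered with probability at least $2/3$. By \eqref{eq:fano}, the size is $\Omega(n\Delta\log q)=\Omega(n\Psi)$.
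\end{proof}

\subsection{Lower Bound in Terms of the Weights}

\begin{theorem}\label{thm:lb-log}
For $1/n\le\eps\le1/2$ and $0<\delta\le1/3$, every $(1+\eps,\delta)$-spectral-sketch for graphs with weights in $[1,W]$ has size $\Omega(n\log\log(nW))$.
\end{theorem}

\begin{proof}
If $nW$ is bounded by a constant, this follows from Theorem~\ref{thm:lb-psi}. Otherwise, take $\lfloor n/2\rfloor$ left vertices and as many right vertices, and let $K=\max\{\lfloor n/2\rfloor,W\}$. Give each left vertex $u$ an independent uniform integer $i_u\in[0,\log_4K]$.

If $K=W$, join $u$ to its own right vertex by an edge of weight $4^{i_u}$. If not, join $u$ to the first $4^{i_u}$ right vertices by edges of weight $1$. In both cases $\En(\one_u)=4^{i_u}$, and an estimate within a factor $1\pm\frac12$ determines $i_u$. The alphabet has size $\Omega(\log(nW))$, so \eqref{eq:fano} gives the bound.
\end{proof}

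\end{document}
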